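# Minimal stretch factors on nonoriented surfaces: genus 9, genus 11, and a sharp bound in every genus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the conjecture of Liechti and Strenner on the least stretch factor of a pseudo-Anosov map with an orientable invariant foliation on the closed nonorientable surfaces of genus 9 and 11. We also prove their conjectured formulas in every genus, for nonorientable surfaces and for orientation-reversing maps, within a class of maps that contains their conjectured minimizers. This class places no bound on the number of singularities. Outside it, the formulas remain open.

## 1. Introduction

Call a pseudo-Anosov map of a closed surface *nonoriented* if it has an orientable invariant foliation and either the surface is nonorientable or the map reverses orientation. Write $\delta^+(N_g)$ and $\delta^+_{rev}(S_g)$ for the least stretch factor of such a map on the nonorientable and the orientable surface of genus $g$. Our first result is Conjecture 1.3 of Liechti and Strenner [LS].

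**Theorem 1.1.** *The minimal stretch factors in genus 9 and 11 are the following.*

| $g$ | $\delta^+(N_g)\approx$ | largest root of |
|---|---|---|
| 9 | 1.35680 | $x^8-x^5-x^4-x^3-1$ |
| 11 | 1.22262 | $x^{12}-x^7-x^6-x^5-1$ |

We also obtain the first five cases of [LS, Conjecture 1.6].

**Theorem 1.2.** *For $g=2,4,6,8,10$, we have $\delta^+_{rev}(S_g)>\delta^+_{rev}(S_{g-1})$.*

Our result for arbitrary genus needs three definitions.

- A nonoriented map is *positive* if it preserves the orientation of an invariant foliation. This is automatic on an orientable surface.
- An orbit of singularities is *twisted* if its first return map rotates the prongs nontrivially.
- The *defect* of $f:S\to S$ is the multiplicity of $1$ as an eigenvalue on $H_1(S;\mathbf R)$, plus the number of twisted orbits of period less than $|\chi(S)|$.

**Theorem 1.3.** *Let $f:S\to S$ be a positive nonoriented map of defect at most one, with stretch factor $\lambda$.*

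1. *If $S=N_{2k}$ with $k\ge2$, then $\lambda$ is at least the largest root of $x^{2k-1}-x^k-x^{k-1}-1$.*
2. *If $S=S_{2k-1}$ with $k\ge2$, then $\lambda$ is at least the largest root of $x^{4k}-x^{2k+1}-x^{2k-1}-1$.*
3. *If $S=N_g$ with $g\ge13$ odd, then $\lambda^g\ge6$.*
4. *If $S=S_g$ with $g\ge12$ even, then $\lambda^{2g}\ge6$.*

*The bounds in (1) and (2) are attained for every $k$.*

### Previous results

Liechti and Strenner constructed the maps attaining (1) and (2). They proved these maps minimal by computer for $N_{2k}$ with $k\le10$ and for $S_{2k-1}$ with $k\le6$, following the method of Lanneau and Thiffeault [LT]. In genus 9 and 11 their search left three polynomials. Theorems 1.1 and 1.2 rely on their search. Theorem 1.3 uses it only for (1) and (2) with $k\le 6$.

Ham and Lee [HL] proved minimality under sign conditions on the coefficients of the characteristic polynomial. Building on McMullen [Mc15], Hironaka and Tsang [HT] and Lanneau, Liechti and Tsang [LLT] proved sharp bounds for fully-punctured maps with at least two orbits of punctures. Those bounds weaken as the number of singularities grows, and the conjectured minimizers have only one orbit of singularities. Dehornoy, Lanneau, Liechti and Perroud [DLLP] study orientation-reversing maps in small genus, so we claim no priority for the smallest cases of Theorem 1.2. The word "positive" is adapted from [BL].

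### Asymptotics

The bounds in (1) and (2) give $\lambda^{|\chi(S)|}\to(1+\sqrt2)^2\approx5.83$, which is less than $6$. Hence, among positive maps of defect at most one, Conjectures 1.2, 1.5, 1.7, 1.8 and 1.9 of [LS] hold, and so does Conjecture 1.6 for even genus at least 12.

We do not prove these conjectures for all maps. Our method needs a certain integer polynomial to be nonzero at $1$, and this fails when the defect is at least two. We also do not treat nonpositive maps in arbitrary genus.

### Outline of the paper

In Section 2 we write the characteristic polynomial as a product over periodic orbits. In Section 3 we classify the polynomials of this kind whose roots are small. The main inequality plays the positivity of orbit counts against the integrality of the value at $1$, in the spirit of Odlyzko's discriminant bounds [Od]. In Section 4 we eliminate polynomials that survive these tests, by passing to another fiber of the mapping torus. Section 5 proves the three theorems.

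## 2. Restrictions on polynomials

Let $f:S\to S$ be a positive nonoriented map with stretch factor $\lambda$, and put $D=-\chi(S)>0$. After inverting $f$ if necessary, we assume that it preserves an orientation of the unstable foliation. Let $e=1$ if $S$ is nonorientable and $e=2$ otherwise. Then
$$P(t)=\det\bigl(1-tf_*\mid H_1(S;\mathbf R)\bigr)$$
is an integer polynomial of degree $D+e$ with leading coefficient $\pm1$.

If $Q$ has degree $N$, constant term $1$ and leading coefficient $\kappa=\pm1$, we write $Q^*(t)=\kappa t^NQ(1/t)$.

**Proposition 2.1** ([LS, Propositions 4.1 and 4.3], [Mc03, Theorem 5.3]). *The number $1/\lambda$ is a simple root of $P$, and all other roots satisfy $1/\lambda<|t|\le\lambda$. If $S$ is nonorientable, no root has modulus $\lambda$. If $S=S_g$, then $P^*(t)=P(-t)$ and the leading coefficient is $(-1)^g$.*

More generally, a pseudo-Anosov map of a closed surface with an orientable invariant foliation has at most one eigenvalue of modulus $\lambda$ on homology, counted with multiplicity.

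Let $M$ be the mapping torus of $f$ and $w$ its orientation character. Consider a periodic orbit $\gamma$ of period $n$ whose points have $2p$ unstable prongs, with $p=1$ for regular points. The Euler–Poincaré formula reads
$$\sum_\gamma(p-1)n=D. \tag{2.1}$$

The unstable prongs are alternately incoming and outgoing, and the first return map respects this. If $w(\gamma)=1$, it acts on them by a rotation of some order $q$ dividing $p$. If $w(\gamma)=-1$, it acts by a reflection fixing two prongs.

For a character $\rho:H_1(M;\mathbf Z)\to U(1)$, put $z=\rho(\gamma)t^n$ and attach to $\gamma$ the factor
$$\frac{(1-z^q)^{2p/q}}{1-z}\ \text{ if } w(\gamma)=1,\qquad (1-z)(1-z^2)^{p-1}\ \text{ if } w(\gamma)=-1. \tag{2.2}$$
Let $\Delta_\rho(t)$ be the formal product of these factors over all orbits. We write $\Delta$ when $\rho$ is trivial.

The denominator in (2.2) cancels unless $\gamma$ is twisted. By (2.1), a twisted orbit has $n\le D$. If $n=D$, it is the only singular orbit and $p=q=2$.

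**Proposition 2.2.**

1. *We have $\Delta=P/(1-t^e)$ and $\Delta_w=P^*/(1-t^e)$.*
2. *If $\rho$ and $w\rho$ are both nontrivial on $S$, then $\Delta_\rho$ is a polynomial of degree $D$, and $\Delta_{w\bar\rho}(t)$ is a constant multiple of $t^D\Delta_\rho(1/t)$.*

*Proof.* The index of a fixed point of an iterate of $f$ is $1$ minus the number of fixed unstable prongs. So the Lefschetz formula with local coefficients (see [Fr83]) gives
$$\Delta_\rho(t)=\prod_{i=0}^2\det\bigl(1-tf_*\mid H_i(S;\mathbf C_\rho)\bigr)^{(-1)^{i+1}}.$$
Poincaré duality pairs $H_i(S;\mathbf C_\rho)$ perfectly and invariantly with $H_{2-i}(S;\mathbf C_{w\bar\rho})$. The eigenvalues on these two spaces are therefore mutually inverse. Under the hypothesis of (2), the groups $H_0$ and $H_2$ vanish. Both statements follow. ∎

By (2.2) we have $\Delta\equiv\Delta_w$ modulo 2, so $P\equiv P^*$ modulo 2. In particular $P(1)$ is even when $\deg P$ is odd.

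## 3. Polynomials with small roots

Call $Q\in\mathbf Z[t]$ of degree $N$ *admissible for* $\lambda>1$ if the following hold.

- $Q(0)=1$, the leading coefficient is $\pm1$, and $Q(1)\neq0$.
- $Q(1/\lambda)=0$, and all roots satisfy $1/\lambda\le|t|\le\lambda$.
- There are multisets $\mathcal P,\mathcal R$ of positive integers and $\varepsilon\in\{0,1\}$ such that, as formal power series,

$$Q=\frac{\prod_{a\in\mathcal P}(1-t^a)\prod_{b\in\mathcal R}(1-t^b)}{(1-t^N)^\varepsilon},\qquad Q^*=\frac{\prod_{a\in\mathcal P}(1-t^a)\prod_{b\in\mathcal R}(1+t^b)}{(1-t^N)^\varepsilon}.$$

### 3.1. A Poisson–Jensen inequality

**Lemma 3.1.** *Let $Q$ be admissible for $\lambda$, with $j$ positive real roots counted with multiplicity. Write $-\log(QQ^*)=\sum_{n\ge1} c_nt^n$. For every $r>\lambda$,*
$$\log|Q(1)|\le\frac N2\log r-\sum_{n\ge1}\frac{c_n}{r^{2n}+1}+j\log\tan\frac{\pi\log\lambda}{4\log r}.$$

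*Proof.* Apply the Poisson–Jensen formula at $t=1$ to $u(t)=\log|Q(t)|-\frac N2\log|t|$ on the annulus $1/r\le|t|\le r$.

On the inner circle, $u=\frac N2\log r+\log|Q(t)|$. On the outer circle, $u=\frac N2\log r+\log|Q^*(1/t)|$. The harmonic function equal to $\cos n\theta$ on one circle and to $0$ on the other has value $1/(r^n+r^{-n})$ at $t=1$. So the harmonic extension of the boundary values of $u$ is given at $t=1$ by the first two terms of the bound.

From this value one subtracts the Green function $G(1,t_0)\geq0$ for each root $t_0$. The Green function of the annulus is at least that of its universal cover, the strip $|\operatorname{Re}s|<\log r$. The map $s\mapsto\tan(\pi s/(4\log r))$ takes this strip conformally onto the unit disk. A positive root has $|\log t_0|\le\log\lambda$, so $G(1,t_0)\ge-\log\tan\frac{\pi\log\lambda}{4\log r}$. ∎

Define
$$\psi(\alpha)=\sum_{j\ge1}\frac{2}{j\,(36^{j\alpha}+1)}\qquad(\alpha>0).$$
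This function is positive, decreasing and convex. We have $\psi(1)<0.055$, and the first five terms of the series give these lower bounds.

| $\alpha$ | 1/5 | 1/4 | 1/3 | 3/8 | 1/2 | 3/5 | 4/5 |
|---|---|---|---|---|---|---|---|
| $\psi(\alpha)>$ | 0.956 | 0.78 | 0.572 | 0.49 | 0.31 | 0.22 | 0.10 |

**Corollary 3.2.** *Let $Q$ be admissible for $\lambda$.*

1. *If $\varepsilon=0$, then $|Q(1)|\le\lambda^{N/2}$.*
2. *If the leading coefficient is $+1$, then $\lambda^N\ge6$. If moreover $|Q(1)|\ge2$, then $N\log\lambda\ge2$.*
3. *If $\lambda^N<6$, then*
$$\log|Q(1)|+\sum_{a\in\mathcal P}\psi(a/N)+\frac12\sum_{b\in\mathcal R}\psi(2b/N)<0.951. \tag{3.1}$$

*Proof.* We have
$$QQ^*=(1-t^N)^{-2\varepsilon}\prod_{\mathcal P}(1-t^a)^2\prod_{\mathcal R}(1-t^{2b}).$$
For (1), all $c_n$ are nonnegative, and we let $r$ decrease to $\lambda$. For (3), take $r^N=6$ and use $\frac12\log6+\psi(1)<0.951$.

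For (2), the number of positive roots is even and nonzero, so $j\ge2$. We may assume $h=N\log\lambda<2$. Taking $N\log r=4$ gives
$$|Q(1)|\le1.001\cdot\exp(2)\tan^2(\pi h/16).$$
The right side is less than $0.997$ when $h\le\log6$, and less than $1.3$ when $h\le2$. ∎

### 3.2. The classification

**Proposition 3.3.** *Let $Q$ be admissible for $\lambda$, of degree $N$, with $\lambda^N<6$. Then*
$$Q=1-t^{N/2}-t^N\qquad\text{or}\qquad Q=1-t^a-t^b-t^N\ \text{ with } a+b=N.$$

*Proof.* By Corollary 3.2(2), the leading coefficient is $-1$. Put $A=(Q^*+Q)/2$ and $B=(Q^*-Q)/2$, so that $Q=A-B$. Divide all exponents, and all elements of $\mathcal P$ and $\mathcal R$, by $N$. Let $A_s$ and $B_s$ be the coefficients of $t^{sN}$. Then
$$A_{1-s}=-A_s,\qquad B_{1-s}=B_s,\qquad Q(1)=-B(1).$$
For $s<1$, expand the products. Each pair of sub-multisets $I\subset\mathcal P$, $J\subset\mathcal R$ with total sum $s$ contributes $(-1)^{|I|}$, to $A_s$ if $|J|$ is even and to $B_s$ if $|J|$ is odd. By (3.1), every element of $\mathcal P$ exceeds $1/5$.

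*Step 1: $B$ has no negative coefficient.* Suppose it has one. By symmetry it has one at some $s\le1/2$. So the least elements $\alpha\in\mathcal P$ and $\beta\in\mathcal R$ satisfy $\alpha+\beta\le1/2$. By convexity,
$$\psi(\alpha)+\tfrac12\psi(2\beta)\ge\tfrac32\psi\bigl(\tfrac23(\alpha+\beta)\bigr)\ge\tfrac32\psi(1/3)>0.858.$$
The other terms of (3.1) therefore add up to less than $0.093$. Hence $|B(1)|=1$, all other elements of $\mathcal P$ exceed $4/5$, and all other elements of $\mathcal R$ exceed $3/10$.

It follows that $(\{\alpha\},\{\beta\})$ is the only negative contribution to $B_s$ with $s\le1/2$. Thus $B_{\alpha+\beta}=-1$. A second element of $\mathcal R$ below $1/2$ would give $B(1)\ge2+2-2=2$. So all elements of $\mathcal R$ other than $\beta$ are at least $1/2$.

Consequently $A_\alpha=-1$ and $A_{1-\alpha}=1$. As $1-\alpha<4/5$, a positive contribution to $A_{1-\alpha}$ must have $I=\emptyset$ and $J=\{\beta,\beta'\}$. Hence $\beta'=1-\alpha-\beta$ belongs to $\mathcal R$.

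This element contributes $+1$ to $B_{1-\alpha-\beta}=-1$, so that coefficient receives at least two negative contributions. Both have $I=\{\alpha\}$, so one of them has $J\neq\{\beta\}$. This gives $1-\alpha-\beta\ge\alpha+1/2$, whence $\alpha<1/4$ and $2\beta<1/5$. But $\psi(1/4)+\frac12\psi(1/5)>1$, contradicting (3.1).

*Step 2.* By Step 1 and (3.1), $B(1)$ is $1$ or $2$. It remains to show that $A=1-t^N$.

Suppose $B(1)=2$. The two sums in (3.1) add up to less than $0.26$, which is less than $\psi(1/2)$. So $\mathcal P$ has no element at most $1/2$. Since $\frac12\psi(2\beta)+\frac12\psi(2\beta')\ge\psi(\beta+\beta')$, no two elements of $\mathcal R$ have sum at most $1/2$. Thus $A_s=0$ for $0<s\le1/2$, and $A=1-t^N$.

Suppose $B(1)=1$. Then $B=t^{N/2}$, so the least element of $\mathcal R$ is $1/2$. Hence $A_s$ receives contributions only from $\mathcal P$ when $s<1$.

If $A\ne1-t^N$, the least element $\alpha$ of $\mathcal P$ is less than $1$ and has $A_\alpha<0$. Then $A_{1-\alpha}>0$, so the two least elements of $\mathcal P$ satisfy $2\alpha+\alpha'\le1$. If $\alpha\le1/4$, then
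$$\psi(\alpha)+\psi(\alpha')\ge\psi(1/4)+\psi(3/5)>1.$$
If $\alpha>1/4$, then $\psi(\alpha)+\psi(\alpha')\ge2\psi(3/8)>0.98$. Both cases contradict (3.1). ∎

## 4. Elimination of polynomials

Three families of polynomials have to be excluded. Each is a polynomial from a lower genus multiplied by $1-t$ or $1-t^2$.

### 4.1. Genus two

**Proposition 4.1.** *For $c=1,2$, no nonoriented map of $S_2$ has characteristic polynomial $(x^2-cx-1)(x^2-1)$.*

*Proof.* Suppose $F$ is such a map. The closed 1-forms defining its foliations span the kernel of $(F^*)^2-cF^*-1$ in $H^1(S_2;\mathbf R)$. This kernel is a rational subspace, so the periods of the two forms make up a lattice $\Lambda\subset\mathbf R^2$.

Integration gives a branched cover $\pi:S_2\to T=\mathbf R^2/\Lambda$ of some degree $k\ge2$, which is onto on homology. The map $F$ covers an affine map whose linear part $L$ satisfies $L^2-1=cL$.

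On $K=\ker\pi_*$, the map $F_*^2$ is the identity. It also preserves the intersection form, so $(F_*^2-1)v$ is orthogonal to $K$ for every integral class $v$. An integral class orthogonal to $K$ is Poincaré dual to the pullback of an integral class on $T$. Its image under $\pi_*$ therefore lies in $k\Lambda$. Thus
$$c\Lambda=(L^2-1)\Lambda\subset k\Lambda,$$
which forces $c=k=2$.

So $\pi$ is a double cover, branched over two distinct points $u,u'$. It is determined by a class in $H_1(T,\{u,u'\};\mathbf Z/2)$, represented by a path from $u$ to $u'$. Let $z\in\mathbf R^2$ be the displacement along this path.

The affine map lifts, so it preserves this class. If it fixes $u$ and $u'$, this says $(L-1)z\in2\Lambda$. If it swaps them, it says $(L+1)z\in2\Lambda$. Since $(L-1)(L+1)=2L$, both cases give $z\in\Lambda$. Then $u=u'$, a contradiction. ∎

### 4.2. Changing the fiber

**Theorem 4.2.** *Let $0<a<b$. There is no positive nonoriented map with*
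$$P(t)=(1-t^a-t^b-t^{a+b})(1-t^e)$$
*whose twisted orbits all have period at least $D=a+b$.*

*Proof.* Suppose $f$ is such a map. By Proposition 2.1, $a$ and $b$ are coprime. Since $1$ is a simple root of $P$, we have $b_1(M)=2$. We write $H_1(M;\mathbf Z)$ multiplicatively.

*Step 1: computing $\Delta_\rho$.* By (2.2), $\Delta_\rho$ is a product of factors $1-\rho(h)t^j$, divided by at most one such factor, which has $j=D$. Modulo $t^D$,
$$\Delta\equiv(1-t^a)(1-t^b),\qquad\Delta_w\equiv(1+t^a)(1+t^b).$$
So exactly two factors have $j<D$. Their classes $x,y$ have degrees $a,b$ and satisfy $w(x)=w(y)=-1$.

Because $b_1(M)=2$, the hypothesis of Proposition 2.2(2) holds for a dense set of characters. For these,
$$\Delta_\rho=1-\rho(x)t^a-\rho(y)t^b-\theta t^D$$
with $\theta\ne0$. The coefficient of $t^a$ in $\Delta_{w\bar\rho}$ is $\rho(x)^{-1}$. By duality it is also $\rho(y)/\theta$, so $\theta=\rho(xy)$. By continuity, every character satisfies
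$$\Delta_\rho=1-\rho(x)t^a-\rho(y)t^b-\rho(xy)t^{a+b}. \tag{4.1}$$

*Step 2: $x$ and $y$ form a basis of $H_1(M;\mathbf Z)$.* If they do not generate, some nontrivial character $\rho$ of finite order has $\rho(x)=\rho(y)=1$. It is nontrivial on $S$, because $a$ and $b$ are coprime. So it defines a connected finite cover of $S$ to which $f$ lifts.

The complex homology of this cover contains $H_1(S;\mathbf C)\oplus H_1(S;\mathbf C_\rho)$. By (4.1) we have $\Delta_\rho=\Delta$, so the lift has an eigenvalue of modulus $\lambda$ on each summand. This is impossible. Hence $x$ and $y$ generate, and they form a basis since $b_1(M)=2$.

Define $\xi\in H^1(M;\mathbf Z)$ by $\xi(x)=\xi(y)=1$. Then $w=(-1)^\xi$.

*Step 3: $\xi$ is positive on every closed orbit.* By (4.1), the product of the factors (2.2), with $z$ now the homology class of $\gamma$, equals $1-x-y-xy$. This has a unique factorization $\prod_h(1-h)^{m_h}$ over classes of positive degree. In it, $m_h\ne0$ only if $h=x^iy^j$ with $i,j\ge0$.

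There is at most one twisted orbit $\gamma$, and for it $m_{\gamma^2}>0$. Any orbit $\gamma'$ not homologous to it has $m_{\gamma'}>0$. This proves the claim.

*Step 4.* By Fried's theory ([Fr82], [FLP, Exposé 14]), an integral class positive on all closed orbits of a pseudo-Anosov suspension flow is dual to a cross section, whose first return map is pseudo-Anosov. Let $F:S'\to S'$ be this map for $\xi$.

The surface $S'$ is connected because $\xi$ is primitive. Since $w=(-1)^\xi$, it is orientable and $F$ reverses orientation. The map $F$ also inherits an invariant orientation of its unstable foliation.

Its periodic orbits are the closed orbits of the flow, with the same local types and with periods given by $\xi$. So its function $\Delta$ is obtained by putting $x=y=t$, and equals $1-2t-t^2$. By Proposition 2.2(1), $F$ has characteristic polynomial $(x^2-2x-1)(x^2-1)$. This contradicts Proposition 4.1. ∎

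### 4.3. Orientation-reversing maps in even genus

**Proposition 4.3.** *Let $g\ge4$ be even. No nonoriented map of $S_g$ has*
$$\Delta=\frac{1-t^{g-1}-t^{g+1}-t^{2g}}{1+t^2}.$$

*Proof.* Write $\Delta=\prod_j(1-t^j)^{m_j}$. Then $m_1=0$, $m_2=1$, $m_4=-1$, and $m_j=0$ for all other even $j<2g$. Twisted orbits have even period, and since $m_4<0$, one of them has period $4$.

A twisted orbit with $qn\ge2g$ contributes at least $pn/2\ge g$ to (2.1). So there is at most one such orbit.

Suppose some twisted orbit has $qn<2g$, and choose one for which $j=qn$ is largest. It contributes at least $2$ to $m_j\le0$. By (2.2), there are then at least two twisted orbits of period $j$. By maximality both have $qn\ge2g$, which is impossible.

Hence the orbit of period $4$ is the only twisted orbit. It satisfies $4p\ge2g$ and $4(p-1)\le2g-2$, so $p=g/2$. It contributes $2g-4$ to (2.1).

The remaining $2$ must come from untwisted singularities of period $1$ or $2$. Period $1$ would give $m_1>0$, and period $2$ would give $m_2\ge3$. Both are false. ∎

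## 5. Minimal stretch factors

*Proof of Theorem 1.1.* The stated values are realized in [LS, Corollary 2.9]. Suppose $f$ has a smaller stretch factor. By [LS, Proposition 5.5 and Table 2], after inverting $f$ if necessary, either $f_*$ or $-f_*$ has characteristic polynomial
$$(x^{a+b}-x^a-x^b-1)(x-1),\qquad(a,b)\in\{(3,4),(2,5),(4,5)\}.$$
Moreover, the singularities form one orbit of period $a+b$. If the polynomial belongs to $f_*$, then $f$ is positive, and Theorem 4.2 gives a contradiction.

Suppose it belongs to $-f_*$. Then $f_*$ has trace $-1$, so $f$ has Lefschetz number $2$ and has a fixed point. Let $\tilde f$ be the orientation-preserving lift to the orientation cover. The eigenvalues of $\tilde f^2$ are the numbers $z^{\pm2}$, where $z$ runs over the roots above.

For $Q=1-t^a-t^b-t^{a+b}$ we have $QQ^*\equiv1$ modulo $t^4$. So the roots other than $1$ contribute nothing to the trace of $\tilde f^2$, and its Lefschetz number is $0$. But $\tilde f^2$ has fixed points. They are all regular, and they have index $-1$ because $\tilde f^2$ preserves the orientations of both foliations. This is a contradiction. ∎

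*Proof of Theorem 1.2.* Suppose a nonoriented map of $S_g$ has stretch factor at most $\delta^+_{rev}(S_{g-1})$. By [LS, Proposition 5.6] and its proof, its characteristic polynomial is $x^2-1$ times the minimal polynomial of $\delta^+_{rev}(S_{g-1})$. This is excluded by Proposition 4.1 for $g=2$, and by Proposition 4.3 for $g\ge4$. ∎

*Proof of Theorem 1.3.* Parts (1) and (2) for $k\le6$ follow from [LS, Theorems 1.1 and 1.4]. We may therefore assume $(D+e)/e\ge12$.

Each polynomial in (1) and (2) has exactly one positive root. If its degree is $d\ge12$, it is positive at $6^{1/d}$, because $5/\sqrt6>2\cosh(\frac1{12}\log6)$. So if the theorem fails, then

- $\lambda^{D+1}<6$ in case (1),
- $\lambda^{D+4}<6$ in case (2),
- $\lambda^{D+2}<6$ in cases (3) and (4).

In all cases $\lambda^{D+e}<6$.

The admissible polynomials below differ from $P$ only by roots of unity. By Proposition 2.1, none of them is a polynomial in $t^j$ with $j\ge2$. So whenever Proposition 3.3 applies, it gives
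$$Q=1-t^a-t^b-t^N,\qquad a+b=N,\quad a<b,\quad\gcd(a,b)=1. \tag{5.1}$$

*Suppose $1$ is an eigenvalue.* Since the defect is at most one, it is simple and every twisted orbit has period $D$. By Propositions 2.1 and 2.2 and by (2.2), $Q=\Delta$ is an admissible polynomial of degree $D$. So it has the form (5.1), contradicting Theorem 4.2.

*Suppose $1$ is not an eigenvalue.* Then there is at most one twisted orbit. Let $n$ be its period, and put $n=e$ if there is none. Then $n=ej$ for an integer $j$, and $n\le D$. The polynomial
$$Q=(1-t^n)\Delta=P\cdot\frac{1-t^n}{1-t^e}$$
is admissible with $\varepsilon=0$ and has degree $N=D+n$. By Corollary 3.2(1),
$$j\,|P(1)|=|Q(1)|\le\lambda^{(D+n)/2}<\min\bigl(6,\;6^{1/2+(j-1)/24}\bigr).$$
This gives successively $j\le5$, then $j\le3$, and finally $j\,|P(1)|\le2$. We now take the four cases in turn.

*Case (1).* Here $P(1)$ is even, so $j=1$ and $Q=P$. This polynomial has the form (5.1) with $N=2k-1$. Hence
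$$\lambda^{N/2}-\lambda^{-N/2}=\lambda^{(b-a)/2}+\lambda^{-(b-a)/2}\ge\lambda^{1/2}+\lambda^{-1/2}.$$
This is the claimed bound.

*Case (2).* We have $N\le4k$, so (5.1) holds. Since $Q^*(t)=Q(-t)$, both $a$ and $b$ are odd, and $b-a\ge2$. As in case (1), we get $\lambda^{2k}-\lambda^{-2k}\ge\lambda+\lambda^{-1}$, which is the claimed bound.

*Case (3).* We have $N\le g$, so (5.1) holds. Then $Q(-1)=2$, which rules out $j=2$. So $P=Q$ has even degree, and $a$ and $b$ are odd. But then $P(-\lambda)=0$, contradicting Proposition 2.1.

*Case (4).* The leading coefficient of $Q$ is $+1$. If $j=1$, then $\lambda^N<6$. If $j=2$, then $|Q(1)|=2$ and $N\log\lambda<\frac{13}{12}\log6<2$. Both contradict Corollary 3.2(2).

*Sharpness.* The maps $f_{2k-1,2}$ and $\psi_{2k}$ of [LS, Sections 2 and 3] have the stretch factors in (1) and (2). Each has a single orbit of singularities.

In both constructions the curves meet in a single cycle, so orientability of the invariant train track is one parity condition. For an odd cycle it holds for exactly one of the two smoothings. For an even cycle it holds by the rotational symmetry. So both maps are nonoriented.

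An odd power of $f_{2k-1,2}$ comes from Penner's construction and therefore fixes all prongs (see [SS]). Hence $f_{2k-1,2}$ is positive, and $\psi_{2k}$ is positive automatically.

By the theorem of Ljunggren and Mills on quadrinomials [Lj, Mi], the polynomial in (1) is irreducible, and so is the polynomial in (2) after division by $x^2+1$. In each case the degree equals $b_1(S)$. So $1$ is not an eigenvalue, and the defect is at most one. ∎
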